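\documentclass[aps,floatfix]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\begin{document}

\title{Exact conditions for confinement and stability in presence of a bulk scalar field with general potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with test particles coupled to a bulk scalar field in a five-dimensional warped product spacetime. For decaying warping and negligible back reaction, we obtain a necessary and sufficient condition for the field to confine particles of every mass and energy. It holds for any potential whose critical points form a bounded set, and involves a single number $\Lambda$ built from the action integral of the potential. The initial data for which the barrier far from the brane is at most $b$ fill a phase-plane area of exactly $\Lambda b^{4}$, independently of the warping function. For a Yukawa-type coupling the borderline potential is the sextic one. With back reaction included, we find all even couplings that can trap a particle on the kink of a double-well potential, and the optimal bound on the trapped mass. Finally we show that shifting the field along the extra dimension produces no limit cycle in an unwarped bulk. This holds for the first-order shift and, below a sharp threshold, for the untruncated one. A stable limit cycle does appear when the first-order shift is combined with decaying warping.
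\end{abstract}

\maketitle

\section{Introduction}

In braneworld models the observed universe is a four-dimensional (4D) hypersurface of a larger spacetime \cite{RSh}. Randall and Sundrum showed that a decaying warp factor keeps gravity effectively four-dimensional even when the fifth dimension is infinite \cite{RS}. Smooth, or thick, versions of their model are supported by a bulk scalar field \cite{DFGK,Gremm}. However, the warping which localizes gravity repels massive particles. A geodesic displaced from the brane runs away into the bulk \cite{MVV,Seahra,DR}, so matter has to be held by some other force.

Dahia and Romero \cite{DR} obtained such a force by replacing the mass $M$ of the particle with $\sqrt{M^{2}+h^{2}\phi^{2}}$, where $\phi$ is the bulk scalar. They found that the centre of a self-gravitating kink is a stable position if $M<\sqrt3\,h/\kappa$, with $\kappa$ the gravitational coupling. Souza et al.\ \cite{Souza} removed the restriction on $M$ by using a dilaton proportional to the warping function. These are still the two mechanisms reviewed in recent work \cite{deSouza}. The general criteria in these papers test the second derivative of the effective potential on the brane. Whether a particle that leaves the brane is turned back further out was examined there only for particular backgrounds.

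Bhattacharya and Guha \cite{BG} studied the dependence of confinement on the scalar potential. Neglecting back reaction as in \cite{TTW}, they integrated the field equation numerically for quadratic, quartic and inverse-square potentials. For the quadratic potential with decaying warping they concluded that there is no trapping. They also modelled a bending of the brane by the shift $\phi(y)\to\phi(y+\epsilon)$ in the potential. From a Melnikov integral they inferred that, for the Higgs potential, this creates a stable limit cycle in an unwarped bulk.

Related equations occur in other fields. In cosmology, the virial averaging of an oscillating scalar goes back to Turner \cite{Turner}. Its action integral has been used as an adiabatic invariant \cite{Masso,Ema} and to count solutions with the Liouville measure \cite{GT}, and there are rigorous averaging results near a quadratic minimum \cite{Rendall,Leon}. Forces evaluated at $\phi+\epsilon\phi'$ appear in optimization as implicit Hessian damping, where Lyapunov functions are known \cite{ALP,MFO}. For Duffing oscillators in which only a part of the force is delayed, limit cycles have been obtained both formally \cite{Chicone} and rigorously \cite{Fiedler}.

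The present work has three parts. The first contains the main result, a necessary and sufficient condition for confinement in the model of \cite{BG}, together with the exact distribution of the asymptotic barrier height. It rests on a proof of adiabatic invariance which needs neither convexity of the potential nor any bound on its derivatives. In the second part we restore the back reaction and obtain a global and optimal counterpart of the local condition of \cite{DR}. In the third part we examine the shifted system. We find that the limit cycle reported in \cite{BG} does not exist, that keeping all orders in $\epsilon$ does not restore it, and that warping does produce one.

\section{Mathematical Preliminaries}

We take the line element
\begin{equation}\label{metric}
dS^{2}=e^{2f(y)}g_{\mu\nu}(x)\,dx^{\mu}dx^{\nu}-dy^{2},
\end{equation}
where $g_{\mu\nu}$ has signature $(+,-,-,-)$, $f$ is even and $f(0)=0$. A prime denotes $d/dy$, and a subscript $\phi$ denotes $d/d\phi$. By reflection it is enough to treat $y\ge0$.

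A particle with action $-\int\Ms(\phi)\,dS$, moving in a field $\phi(y)$, has the first integral \cite{DR,Souza}
\begin{equation}
B(y)^{2}\left[1+(dy/dS)^{2}\right]=M_{4}^{2},\qquad B(y)=e^{f(y)}\Ms(\phi(y)).
\end{equation}
The constant $M_{4}$ is its 4D mass, and the motion is restricted to the region $B\le M_{4}$. For the Yukawa-type coupling $\Ms^{2}=M^{2}+h^{2}\phi^{2}$, the effective potential of \cite{DR,BG} is $B^{2}/M^{2}-1$. We define the asymptotic barrier
\begin{equation}
\beta=\limsup B(y),
\end{equation}
where $y$ tends to the right end of the interval on which $\phi$ exists. Every particle is turned back, whatever its energy, exactly when $\beta=\infty$. We call this \emph{total confinement}. It is automatic if $f\to+\infty$ and $\Ms\ge M>0$, so the case of interest is that of decaying warping.

The field equation of \cite{BG} is $\phi''+4f'\phi'+V_{\phi}=0$, that is,
\begin{equation}\label{sys}
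\phi'=q,\qquad q'=\gamma q-V_{\phi}(\phi),\qquad \gamma=-4f'.
\end{equation}
With the signature of \eqref{metric}, a Lagrangian potential $U$ leads to \eqref{sys} with $V=-U$. We keep the form \eqref{sys} and do not restrict the sign of $V$, so that both conventions are covered. In Secs.~III~A--C we assume the following.

(A1) $f$ is $C^{2}$, $f''\le0$, and $f'\to-k<0$ as $y\to+\infty$.

(A2) $V$ is $C^{2}$ on the real line, and the zeros of $V_{\phi}$ form a bounded set.

(A3) $\Ms$ is $C^{1}$ and positive, and $\Ms(\phi)\ge h|\phi|$ for some $h>0$.

For a flat brane, (A1) expresses the null energy condition and anti-de Sitter asymptotics. It includes $f=-A\ln\cosh y$. Condition (A2) includes every nonconstant polynomial.

By (A1), $\gamma$ is nondecreasing and goes from $0$ to $4k$. The energy $E=\frac12q^{2}+V(\phi)$ obeys
\begin{equation}\label{energy}
E'=\gamma q^{2}\ge0 .
\end{equation}
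We write $|\Omega|$ for the area of a set $\Omega$ in the $(\phi,q)$ plane, and `data' for the values $(\phi(0),q(0))$. The divergence of \eqref{sys} is $\gamma$, so Liouville's theorem gives
\begin{equation}\label{liouville}
\bigl|\{\text{data}:(\phi(y),q(y))\in\Omega\}\bigr|\le e^{4f(y)}|\Omega| .
\end{equation}

We call $V$ a \emph{well} if $V\to+\infty$ for both $\phi\to\pm\infty$. For a well, $|E'|\le8k(E-\min V)$. The flow is then global in both directions, and \eqref{liouville} is an equality. Also, by (A2), there is an $E_{*}$ such that for $E\ge E_{*}$ the set $I(E)=\{V\le E\}$ is an interval with all critical points in its interior. We denote its length by $\ell(E)$ and put
\begin{equation}\label{defs}
J(E)=2\int_{I(E)}\sqrt{2(E-V)}\,d\phi,\qquad
\Mh(E)=\max_{I(E)}\Ms,\qquad
\Lambda=\liminf_{E\to\infty}\frac{J(E)}{\Mh(E)^{4}} .
\end{equation}
The action $J(E)$ is the area of $\{\frac12q^{2}+V\le E\}$. It increases continuously from $0$ to $\infty$ on $[\min V,\infty)$. If $V$ is not a well, we set $\Lambda=0$.

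A zero of $q$ will be called a turning point. In a well, at a turning point with $E>E_{*}$, we have $q'<0$ if $\phi$ is the right end of $I(E)$ and $q'>0$ if it is the left end. Such turning points are therefore isolated and alternate between the two sides. Between two consecutive ones, the field crosses the whole interval $I(E)$ belonging to the first.

\section{Scalar field and the effective potential}

We shall establish the following criterion. \emph{Under (A1)--(A3), for every $b>0$,}
\begin{equation}\label{main}
\bigl|\{\text{data}:\beta\le b\}\bigr|=\Lambda\,b^{4}.
\end{equation}
\emph{More precisely:}

(i) \emph{If $\Lambda=0$, then $\beta=\infty$ for almost all data.}

(ii) \emph{If $0<\Lambda<\infty$, then $\beta$ is finite for all data and is distributed according to \eqref{main}.}

(iii) \emph{If $\Lambda=\infty$, then $\beta=0$ for all data.}

Thus total confinement occurs either for almost every field configuration or for none, and the choice does not depend on the warping function. After proving this we apply it to particular potentials, and then consider back reaction.

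\subsection{Potentials with $\Lambda=0$}

If a solution ends at a finite $y$, then $\phi$ is unbounded, because otherwise \eqref{sys} would bound $q$ as well. In that case $\beta=\infty$. Let $D_{b}$ be the set of data whose solutions exist and satisfy $B\le b$ for all $y\ge0$. It is enough to prove that $|D_{b}|=0$ for every $b$. For data in $D_{b}$ we have
\begin{equation}
|\phi(y)|\le R(y)\equiv(b/h)\,e^{-f(y)},\qquad R(y+1)\le e^{k}R(y).
\end{equation}

Suppose first that $V$ is not a well. We claim that each solution from $D_{b}$ lies in the rectangle
\[
\Omega(y)=\{|\phi|\le R(y),\ |q|\le4e^{k}R(y)\}
\]
for a set of $y$ of infinite length. If $E$ is bounded above, then \eqref{energy} gives $\int^{\infty}q^{2}dy<\infty$, and the claim follows.

Otherwise $E\to\infty$. By (A2), $V$ is monotone on each of two outer half-lines, and it is bounded above on at least one of them. So $V_{\phi}$ has one fixed sign wherever $V$ is large enough. All late turning points then have the same sign of $q'$, so there is at most one, and $\phi$ is eventually monotone. For large $n$ this gives $\int_{n}^{n+1}|q|\,dy\le2e^{k}R(n)$. Hence $|q|\le4e^{k}R(n)$ on at least half of $[n,n+1]$, which proves the claim.

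By \eqref{liouville} and Fubini's theorem, the integral over $D_{b}$ of the length spent in $\Omega(y)$ is at most
\[
\int_{0}^{\infty}e^{4f}|\Omega(y)|\,dy=\frac{16e^{k}b^{2}}{h^{2}}\int_{0}^{\infty}e^{2f}dy<\infty .
\]
Therefore $|D_{b}|=0$.

Next let $V$ be a well with $\Lambda=0$. Choose $E_{j}\to\infty$ with $J(E_{j})/\Mh_{j}^{4}\to0$, where $\Mh_{j}=\Mh(E_{j})\to\infty$. For large $j$, define $z_{j}\ge1$ by $b\,e^{-f(z_{j})}=\Mh_{j}/2$, and put $R_{j}=R(z_{j})=\Mh_{j}/(2h)$.

On the interval $[z_{j}-1,z_{j}]$ a solution from $D_{b}$ has $\Ms(\phi)\le\Mh_{j}/2$, so it cannot cross all of $I(E_{j})$. On the subinterval where $E>E_{j}$ it therefore has at most one turning point, and there $\int|q|\,dy\le4R_{j}$. It follows that for at least half of $[z_{j}-1,z_{j}]$ the solution lies in
\[
\{E\le E_{j}\}\cup\{|\phi|\le R_{j},\ |q|\le8R_{j}\}.
\]
Integrating \eqref{liouville} over this interval, we obtain
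\begin{equation}
\tfrac12|D_{b}|\le e^{4k}\left(\frac{2b}{\Mh_{j}}\right)^{4}\left[J(E_{j})+\frac{8\Mh_{j}^{2}}{h^{2}}\right]\longrightarrow0 .
\end{equation}
This proves (i).

\subsection{Potentials with $\Lambda>0$}

Here $V$ is a well. We write $J(y)$ for $J(E(y))$ and study
\begin{equation}
Q(y)=e^{4f(y)}J(y).
\end{equation}
Formal averaging suggests that $Q$ becomes constant. But (A2) allows infinitely many steep steps and nearly flat shelves, on which the period varies rapidly with energy. We therefore prove a one-sided estimate directly. The letter $C$ will denote constants that depend only on $V$, $\Ms$ and $k$.

Since $\ell\le2\Mh/h$ and $\Lambda>0$, we have
\begin{equation}\label{ell}
\ell(E)\le CJ(E)^{1/4}\qquad(E\ge E_{*}).
\end{equation}
Consider an interval $[s,t]$ on which $\phi$ is monotone and $E\ge E_{*}$. There $|q|\le\sqrt{2(E(t)-V)}$, so the gain of energy satisfies
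\begin{equation}\label{gain}
\delta=E(t)-E(s)=\int\gamma|q|\,|d\phi|\le\tfrac12\gamma(t)J(t).
\end{equation}
Raising $E$ by $\delta$ raises the integrand in \eqref{defs} by at most $\sqrt{2\delta}$. Hence $J(t)-J(s)\le2\ell(E(t))\sqrt{2\delta}$, and \eqref{ell} gives
\begin{equation}\label{piece}
0\le1-\frac{J(s)}{J(t)}\le CJ(t)^{-1/4}.
\end{equation}
We increase $E_{*}$ so that the right side is at most $\frac12$.

A solution whose energy exceeds $E_{*}$ has infinitely many turning points. If it did not, \eqref{piece} would bound $E$. Then $\phi$ would converge and $q$ would tend to zero. The limit of $\phi$ would have $V>E_{*}$ and so $V_{\phi}\ne0$. Thus $q'$ would have a nonzero limit, which is impossible.

Fix $Y$ with $\gamma(Y)\ge2k$, and take $y\ge Y$ with $E(y)>E_{*}$. Let $y_{0}<y_{1}<\cdots$ be the turning points after $y$. A subscript $n$ denotes the value at $y_{n}$, and $\delta_{n}=E_{n+1}-E_{n}$. During $[y_{n},y_{n+1}]$ the field crosses $I(E_{n})$ with $E_{n}\le E\le E_{n+1}$. This gives $\delta_{n}\ge\frac12\gamma_{n}J_{n}$, so that $E\to\infty$. It also gives
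\begin{equation}\label{time}
4(f_{n}-f_{n+1})=\int\gamma\,\frac{|d\phi|}{|q|}\ge\gamma_{n}\int_{I(E_{n})}\frac{d\phi}{\sqrt{2(E_{n+1}-V)}} .
\end{equation}

We compare \eqref{time} with the gain of action during the \emph{following} half-oscillation, in which the energy goes from $E_{n+1}$ to $E_{n+2}$. On $I(E_{n})$, concavity of the square root bounds the increase of the integrand in \eqref{defs} by $\delta_{n+1}/\sqrt{2(E_{n+1}-V)}$. On the rest of $I(E_{n+2})$ we bound it by $\sqrt{2\delta_{n+1}}$. Thus
\begin{equation}\label{step}
J_{n+2}-J_{n+1}\le\frac{2\delta_{n+1}}{\gamma_{n}}\,4(f_{n}-f_{n+1})+2\sqrt{2\delta_{n+1}}\,(\ell_{n+2}-\ell_{n}).
\end{equation}
Put $x_{n}=1-J_{n+1}/J_{n+2}\le\frac12$. By \eqref{gain}, $2\delta_{n+1}\le\gamma_{n+2}J_{n+2}$. We multiply \eqref{step} by $\gamma_{n}/(\gamma_{n+2}J_{n+2})$ and use $-\ln(1-x_{n})\le x_{n}+x_{n}^{2}$. The result is
\begin{equation}\label{logstep}
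\ln\frac{J_{n+2}}{J_{n+1}}\le4(f_{n}-f_{n+1})
+x_{n}\left(1-\frac{\gamma_{n}}{\gamma_{n+2}}\right)+x_{n}^{2}
+4\sqrt{k}\,\frac{\ell_{n+2}-\ell_{n}}{\sqrt{J_{n+2}}} .
\end{equation}
The last three terms are summable. From \eqref{piece}, \eqref{ell} and the monotonicity of $\gamma_{n}$, $J_{n}$ and $\ell_{n}$,
\begin{align*}
\sum_{n}x_{n}\left(1-\frac{\gamma_{n}}{\gamma_{n+2}}\right)
&\le CJ_{0}^{-1/4}\sum_{n}\frac{\gamma_{n+2}-\gamma_{n}}{2k}\le CJ_{0}^{-1/4},\\
\sum_{n}x_{n}^{2}
&\le C\sum_{n}\frac{J_{n+2}-J_{n+1}}{J_{n+2}^{5/4}}\le C\int_{J_{0}}^{\infty}\frac{dJ}{J^{5/4}}\le CJ_{0}^{-1/4},\\
\sum_{n}\frac{\ell_{n+2}-\ell_{n}}{\sqrt{J_{n+2}}}
&\le C\sum_{n}\frac{\ell_{n+2}-\ell_{n}}{\ell_{n+2}^{2}+\sqrt{J_{0}}}\le C\int_{0}^{\infty}\frac{d\ell}{\ell^{2}+\sqrt{J_{0}}}\le CJ_{0}^{-1/4}.
\end{align*}

Now let $z\ge y$. If $y_{N}\le z<y_{N+1}$ with $N\ge2$, we sum \eqref{logstep} over $0\le n\le N-2$ and apply \eqref{piece} to $[y,y_{0}]$, $[y_{0},y_{1}]$ and $[y_{N},z]$. If $z<y_{2}$, at most three applications of \eqref{piece} suffice. As $f$ is nonincreasing, in both cases
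\begin{equation}\label{adiabatic}
Q(z)\le Q(y)\exp\!\left(CJ(y)^{-1/4}\right)\qquad\text{for all }z\ge y .
\end{equation}
Since $J(y)\to\infty$, this shows that $Q$ is bounded and that $\limsup Q\le\liminf Q$. So $Q$ has a finite limit $Q_{\infty}$. For solutions of bounded energy we simply have $Q_{\infty}=\beta=0$.

Next we find the distribution of $Q_{\infty}$. Because \eqref{liouville} is an equality, the data with $Q(y)\le s$ have area exactly $s$, for every $y$ and every $s>0$. Fatou's lemma then gives $|\{Q_{\infty}<s\}|\le s$.

For the opposite inequality, take $y$ large, put $\sigma=s\,e^{-4f(y)}$, and consider data with $Q(y)\le s$, that is, $J(y)\le\sigma$. If $J$ never reaches $\sigma$, then $Q_{\infty}=0$. Otherwise $J(z)=\sigma$ at some $z\ge y$, where $Q(z)\le s$. Applying \eqref{adiabatic} from $z$ onwards gives $Q_{\infty}\le s\exp(C\sigma^{-1/4})$. Since $\sigma\to\infty$ with $y$, we get $|\{Q_{\infty}\le s_{1}\}|\ge s$ whenever $s_{1}>s$. The two inequalities yield
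\begin{equation}\label{distribution}
\bigl|\{\text{data}:Q_{\infty}\le s\}\bigr|=s .
\end{equation}

It remains to relate $Q_{\infty}$ to $\beta$ when $E\to\infty$. The bound $B^{4}\le Q\,\Mh(E)^{4}/J(E)$ gives $\beta^{4}\le Q_{\infty}/\Lambda$, which proves (iii).

For finite $\Lambda$, choose levels $E^{(j)}\to\infty$ along which $J/\Mh^{4}\to\Lambda$. After the energy passes $E^{(j)}$, the first complete half-oscillation covers $I(E^{(j)})$. It therefore contains a point $z_{j}$ with $\Ms(\phi(z_{j}))=\Mh(E^{(j)})$. Two applications of \eqref{piece} show that $J(z_{j})/J(E^{(j)})\to1$, so $B(z_{j})^{4}\to Q_{\infty}/\Lambda$. Hence
\begin{equation}
\beta^{4}=Q_{\infty}/\Lambda .
\end{equation}
Together with \eqref{distribution}, this proves (ii) and completes the proof of \eqref{main}.

\subsection{Polynomial and inverse-square potentials}

We now take the Yukawa-type coupling. For a polynomial well of degree $d$, the action grows like $\Mh^{\,1+d/2}$. Thus $\Lambda=0$ for $d=2,4$, and $\Lambda=\infty$ for $d\ge8$. For a sextic well with leading term $\lambda\phi^{6}$,
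\begin{equation}
\Lambda=\frac{4\sqrt{2\lambda}}{h^{4}}\int_{0}^{1}\sqrt{1-x^{6}}\,dx .
\end{equation}
\emph{A nonconstant polynomial potential gives total confinement for almost all data unless it is a well of degree at least six. In that case it never does.}

The data $\phi(0)=1$, $\phi'(0)=0$ used in \cite{BG} could lie in the exceptional set of zero area. For the potentials considered there, we can also treat individual solutions.

\subsubsection{The potential $V=\frac12m^{2}\phi^{2}$}

For $f=-A\ln\cosh y$, the function $\chi=e^{2f}\phi$ satisfies
\begin{equation}
-\chi''-\frac{2A(2A+1)}{\cosh^{2}y}\,\chi=(m^{2}-4A^{2})\chi .
\end{equation}
This is the P\"oschl--Teller equation \cite{LL}. Its bound states are labelled by integers $0\le n<2A$. They have eigenvalue $-(2A-n)^{2}$ and parity $(-1)^{n}$, and they decay like $e^{-(2A-n)|y|}$. The barrier is finite exactly when $\chi=O(e^{-Ay})$. For an even solution this means a bound state with even $n\le A$.

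So the data of \cite{BG} give total confinement unless $m^{2}=n(4A-n)$ for an even integer $0\le n\le A$. If $m\ne0$ and $A<2$, there is no exception. The brane is a local maximum of the effective potential, as found in \cite{BG}, but no particle escapes to infinity.

\subsubsection{The potential $V=\pm\frac12m^{2}\phi^{2}+\frac{\lambda}{4}\phi^{4}$, $\lambda>0$}

Suppose that $E\to\infty$. Then $\phi q=O(E^{3/4})$, and \eqref{sys} gives $(\phi q)'=3q^{2}-4E+O(E^{3/4})$. The function $G=E-\frac{4k}{3}\phi q$ therefore obeys $G/E\to1$ and $G'/G\to16k/3$. Hence
\begin{equation}\label{rate}
y^{-1}\ln E\longrightarrow16k/3 .
\end{equation}
If $\beta$ were finite, we would have $V=O(e^{4ky})=o(E)$. Then $E'/E=2\gamma(1-V/E)\to8k$, contradicting \eqref{rate}. So $\beta=\infty$.

If instead $E$ is bounded, then $q'$ is bounded and $\int^{\infty}q^{2}dy<\infty$, so $q\to0$. Integrating \eqref{sys} over unit intervals shows that $V_{\phi}\to0$, and $\phi$ tends to a critical point. Thus every solution that does not tend to an equilibrium gives total confinement. By \eqref{energy} this includes every nonzero solution for the upper sign, and every nonzero solution with $E(0)\ge0$ for the lower sign.

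\subsubsection{The potential $V=C_{0}/\phi^{2}$, $C_{0}>0$}

This singular potential lies outside (A2). For $\phi>0$ we have $(e^{4f}\phi')'=2C_{0}e^{4f}\phi^{-3}>0$. If $\phi(0)>0$ and $\phi'(0)\ge0$, then $e^{4f}\phi'$ is bounded below by a positive constant for $y\ge1$. So $\phi$ grows at least like $e^{-4f}$, and again $\beta=\infty$.

\subsection{Nature of the effective potential with back reaction}

Total confinement requires an unbounded field, whose back reaction must eventually matter. We therefore ask what a self-gravitating kink can achieve. Let $U$ be the Lagrangian potential, and put $\psi=\kappa\phi/\sqrt3$ and $v=2\kappa^{2}U/3$. For a Ricci-flat brane the field equations are \cite{DFGK,DR}
\begin{equation}\label{einstein}
\psi''+4f'\psi'=\tfrac12v_{\psi},\qquad f''=-\psi'^{2},\qquad 4f'^{2}=\psi'^{2}-v .
\end{equation}
By a \emph{double-well kink} we mean a solution with $\psi$ odd and $\psi'>0$, for an even potential with $v_{\psi}\le0$ at the positive values taken by $\psi$. The mass $\Ms$ is now any even, positive, $C^{1}$ function of $\psi$. We say that the kink \emph{traps} the particle if $B(y_{1})<B(y_{2})$ for some $0\le y_{1}<y_{2}$, so that some outgoing motion is turned back.

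For $y\ge0$, let $\rho=-f'/\psi'=-df/d\psi$. We have $f'\le0$ and $\psi''\le-4f'\psi'$, so
\begin{equation}
\frac{d\rho}{d\psi}=1+\frac{f'\psi''}{\psi'^{3}}\ge1-4\rho^{2},\qquad\rho(0)=0 .
\end{equation}
Comparison with the corresponding equality gives $\rho\ge\frac12\tanh2\psi$. Hence the first factor in
\begin{equation}\label{factor}
B^{4}=\left(e^{4f}\cosh2\psi\right)\frac{\Ms^{4}}{\cosh2\psi}
\end{equation}
is nonincreasing and at most $1$. If the second factor is also nonincreasing, there is no trapping.

Conversely, suppose that $(\ln\Ms)_{\psi}>\frac12\tanh2\psi$ at some $\psi_{1}>0$. Choose $0<a<2$ so close to $2$ that $(\ln\Ms)_{\psi}>a^{-1}\tanh a\psi$ at $\psi_{1}$. We construct a trapping kink by the superpotential method of \cite{DFGK}. Let $\theta(\psi)$ be smooth, even and nonincreasing for $\psi\ge0$, with $\theta=a^{2}$ on $[0,\psi_{1}]$ and $\theta=-1$ for large $\psi$. Define $W$ by
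\[
W_{\psi\psi}=\theta W,\qquad W(0)=0,\qquad W_{\psi}(0)=1 .
\]
As $W$ is a sinusoid for large $\psi$, its derivative has a first positive zero $\psi_{\infty}>\psi_{1}$. At this point $W>0$ and $\theta<0$. Equations \eqref{einstein} are solved by
\begin{equation}
\psi'=W_{\psi},\qquad f'=-W,\qquad v=W_{\psi}^{2}-4W^{2}.
\end{equation}
Here $v_{\psi}=2(\theta-4)WW_{\psi}<0$ on $(0,\psi_{\infty})$, and $\pm\psi_{\infty}$ are nondegenerate minima of $v$. This is a smooth double-well kink with anti-de Sitter asymptotics. On $[0,\psi_{1}]$ it has $\rho=a^{-1}\tanh a\psi$, so $B$ is increasing at $\psi_{1}$.

We have proved that \emph{a particle can be trapped by some double-well kink if and only if $\Ms^{4}/\cosh2\psi$ increases somewhere on $\psi>0$.} For the Yukawa-type coupling, with $x=2\psi$, the condition becomes
\begin{equation}\label{mass}
\frac{\kappa^{2}M^{2}}{3h^{2}}<\max_{x>0}\left(x\coth x-\frac{x^{2}}{4}\right)\approx1.096 ,
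\end{equation}
the maximum being near $x=1.6$. The local condition of \cite{DR} has $1$ on the right side. Slightly heavier particles can therefore be trapped. A particle that violates \eqref{mass} is trapped nowhere in the bulk, for any double-well potential. For other couplings the difference is larger: with $\Ms=M\cosh\nu\psi$, the local condition is $\nu>1$ and the global one is $\nu>\frac12$.

Equation \eqref{factor} also shows that a trapped particle has $M_{4}^{4}\le\sup(\Ms^{4}/\cosh2\psi)$. This is finite for the Yukawa-type coupling, so these kinks never give total confinement with that coupling. The hypothesis $v_{\psi}\le0$ cannot be dropped from \eqref{mass}. With $a$ large, the same construction traps any prescribed mass $M$.

\section{Stability of the dynamical system}

As in \cite{BG}, stability here refers to evolution in $y$, and the perturbation consists in evaluating the force at $\phi(y+\epsilon)$, with $\epsilon\ne0$. We treat (i) the first-order shift with warping, (ii) the untruncated shift without warping and (iii) the Higgs potential.

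\subsection{Perturbed system with warping}

We take $\gamma$ constant, as it is outside a thin brane. Decaying, absent and growing warping correspond to $\gamma>0$, $\gamma=0$ and $\gamma<0$. Replacing $\phi(y+\epsilon)$ by $u=\phi+\epsilon q$, we get
\begin{equation}\label{first}
\phi'=q,\qquad q'=\gamma q-V_{\phi}(u).
\end{equation}
A Lyapunov function of the type used in \cite{ALP,MFO} is $L=\frac12(1-\epsilon\gamma)q^{2}+V(u)$. It satisfies
\begin{equation}
L'=(1-\epsilon\gamma)qq'+(\gamma q-q')(q+\epsilon q')=\gamma q^{2}-\epsilon q'^{2}.
\end{equation}
If $\epsilon\gamma\le0$, then $L'/\epsilon\le-q'^{2}$. On a periodic orbit or a homoclinic loop this forces $\phi''\equiv0$, and so $\phi$ is constant. \emph{For $\epsilon\gamma\le0$, and in particular without warping, \eqref{first} has no limit cycle or homoclinic loop, whatever the potential.}

Now let $\gamma>0$ and $\epsilon>0$, and let $V$ be a polynomial well of degree at least four. The variables $u$ and $p=u'=(1+\epsilon\gamma)q-\epsilon V_{\phi}(u)$ are global coordinates, and
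\begin{equation}\label{lienard}
u''+\left[\epsilon V_{\phi\phi}(u)-\gamma\right]u'+V_{\phi}(u)=0 .
\end{equation}
Choose $\bar E$ above all critical values of $V$, and suppose that
\begin{equation}\label{small}
\epsilon\max_{I(\bar E)}V_{\phi\phi}<\gamma .
\end{equation}
The curve $\frac12p^{2}+V(u)=\bar E$ encloses all equilibria. Orbits cross it outwards, because $(\frac12p^{2}+V)'=(\gamma-\epsilon V_{\phi\phi})p^{2}$. On the other hand,
\[
\tfrac12\left[(1+\epsilon\gamma)\phi^{2}+u^{2}\right]'=\frac{1+\epsilon\gamma}{\epsilon}\,(u^{2}-\phi^{2})-\epsilon uV_{\phi}(u)
\]
is negative far from the origin, so orbits cross large ellipses inwards.

We thus have an annulus without equilibria which the flow enters through both boundaries. By the Poincar\'e--Bendixson theory of analytic systems \cite{AVK}, such an annulus contains finitely many closed orbits, and at least one of them attracts from both sides. \emph{With decaying warping, every $\epsilon>0$ satisfying \eqref{small} gives an asymptotically stable limit cycle.} All solutions are then bounded for $y\ge0$, so $\beta=0$. The perturbation that creates the cycle also rules out total confinement.

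\subsection{Perturbed system without warping}

One may ask whether the higher orders in $\epsilon$ can produce a cycle when $\gamma=0$. We therefore consider the untruncated equation
\begin{equation}\label{exact}
\phi''(y)+V_{\phi}\bigl(\phi(y+\epsilon)\bigr)=0
\end{equation}
for an arbitrary $C^{3}$ potential. Let $\phi$ be a solution on the whole line with values in $[\phi_{c}-r,\phi_{c}+r]$, and put
\begin{equation}
K=\max|V_{\phi\phi}|+3r\max|V_{\phi\phi\phi}|,
\end{equation}
with the maxima taken over that interval. Write $w=\phi''$. Since $\phi$ and $w$ are bounded, so is $\phi'$, and so are
\begin{equation}\label{wder}
w'(y)=-\left[V_{\phi\phi}\,\phi'\right](y+\epsilon),\qquad
w''(y)=-\left[V_{\phi\phi}\,w+V_{\phi\phi\phi}\,\phi'^{2}\right](y+\epsilon).
\end{equation}
The bounded function $H(y)=\frac12\phi'(y)^{2}+V(\phi(y+\epsilon))$ satisfies
\begin{equation}\label{Hder}
H'(y)=w(y)\left[\phi'(y)-\phi'(y+\epsilon)\right]=-\int_{0}^{\epsilon}w(y)\,w(y+s)\,ds .
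\end{equation}
This has no definite sign at a point, but we can control its integral.

Let $w_{T}$ be $w$ multiplied by a smooth cutoff which equals $1$ on $[-T,T]$, vanishes outside $[-T-1,T+1]$, and has derivatives bounded uniformly in $T$. Let $\eta=\eta(T)$ be the maximum of $|\phi'|$, $|w|$, $|w'|$ and $|w''|$ within distance $1+2|\epsilon|$ of $\pm T$. It is bounded in $T$. We denote the $L^{2}$ norm on the line by $\|\cdot\|$.

With $P^{2}=\int_{-T}^{T}\phi'^{4}dy$, an integration by parts gives
\[
P^{2}=\left[(\phi-\phi_{c})\phi'^{3}\right]_{-T}^{T}-3\int_{-T}^{T}(\phi-\phi_{c})\,\phi'^{2}w\,dy\le2r\eta^{3}+3rP\|w_{T}\| .
\]
Hence $P\le3r\|w_{T}\|+O(\eta)$. By \eqref{wder}, $\|w_{T}''\|\le K\|w_{T}\|+O(\eta)$, and so
\begin{equation}\label{interp}
\|w_{T}'\|^{2}\le\|w_{T}\|\,\|w_{T}''\|\le K\|w_{T}\|^{2}+O(\eta)\|w_{T}\| .
\end{equation}
We also need a weak form of Redheffer's inequality,
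\begin{equation}\label{sinc}
\frac{\sin x}{x}\ge\frac12\left(1-\frac{x^{2}}{\pi^{2}}\right)\qquad\text{for all real }x .
\end{equation}
For $|x|\le\pi$ it follows from the product formula for the sine, since $\prod_{n\ge2}(1-n^{-2})=\frac12$. For $|x|\ge\pi$ it follows from $|\sin x|\le|x|-\pi$.

We integrate \eqref{Hder} and use Plancherel's theorem, with $\widehat w_{T}$ the unitary Fourier transform. By \eqref{sinc} and \eqref{interp},
\begin{align}
\frac{H(-T)-H(T)}{\epsilon}
&=\int|\widehat w_{T}(\omega)|^{2}\,\frac{\sin\epsilon\omega}{\epsilon\omega}\,d\omega+O(\eta^{2})\nonumber\\
&\ge\frac12\left(1-\frac{\epsilon^{2}K}{\pi^{2}}\right)\|w_{T}\|^{2}-O(\eta)\left(1+\|w_{T}\|\right).\label{balance}
\end{align}

Suppose that $\epsilon^{2}K<\pi^{2}$. The left side is bounded, so $w$ is square integrable. As $w'$ is bounded, $w\to0$ for $y\to\pm\infty$. As $\phi$ is bounded, it follows that $\phi'\to0$, and \eqref{wder} then gives $\eta\to0$. Moreover $H'$ is integrable by \eqref{Hder}, so $V(\phi(y))$ has limits $V_{\pm}$ as $y\to\pm\infty$. Letting $T\to\infty$ in \eqref{balance}, we conclude that \emph{every bounded solution of \eqref{exact} with $\epsilon^{2}K<\pi^{2}$ satisfies}
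\begin{equation}\label{gradient}
\frac{V_{-}-V_{+}}{\epsilon}\ge\frac12\left(1-\frac{\epsilon^{2}K}{\pi^{2}}\right)\int_{-\infty}^{\infty}\phi''^{2}\,dy .
\end{equation}
\emph{In particular, a nonconstant such solution is neither periodic nor homoclinic.}

The constant $\pi^{2}$ is optimal. The potential $V=-\pi^{2}\phi^{2}/(2\epsilon^{2})$ has $\epsilon^{2}K=\pi^{2}$, and \eqref{exact} then has the periodic solution $\sin(\pi y/\epsilon)$.

\subsection{System with Higgs potential}

Let $V=-\mu_{1}\phi^{2}+\mu_{2}\phi^{4}$ with $\mu_{1},\mu_{2}>0$. The perturbed equation written in \cite{BG} is
\begin{equation}\label{printed}
q'=-V_{\phi}-\epsilon\left(2\mu_{1}+12\mu_{2}\phi^{2}\right)q-c\,\phi q^{2},\qquad c=6\epsilon^{2}\mu_{2}.
\end{equation}
Its coefficients differ from those obtained by expanding \eqref{first}, so we check it separately. Along its solutions,
\begin{equation}
\left[\tfrac12e^{c\phi^{2}}q^{2}+\int_{0}^{\phi}e^{cs^{2}}V_{\phi}(s)\,ds\right]'
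=-\epsilon\,e^{c\phi^{2}}\left(2\mu_{1}+12\mu_{2}\phi^{2}\right)q^{2}.
\end{equation}
The right side has one sign, so \eqref{printed} has no limit cycle and no homoclinic loop. The zero of the Melnikov function in \cite{BG} comes from a nonzero value assigned to $\int\phi q^{3}dy$. This integral vanishes, because its integrand is odd on the unperturbed separatrix.

For the untruncated equation we have $K\le2\mu_{1}+84\mu_{2}\sup\phi^{2}$. By \eqref{gradient}, every nonconstant periodic or homoclinic solution must obey
\begin{equation}\label{amplitude}
\sup\phi^{2}\ge\frac{\pi^{2}\epsilon^{-2}-2\mu_{1}}{84\mu_{2}} .
\end{equation}
So for small $\epsilon$ there is no cycle in any fixed bounded region. The order $1/|\epsilon|$ of this amplitude is attained. Following the device used in \cite{Fiedler}, we note that an unperturbed orbit of period $|\epsilon|$ also solves \eqref{exact}. The period of a large quartic oscillation is asymptotically inversely proportional to its amplitude, so such an orbit exists and has amplitude of order $1/|\epsilon|$.

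With warping, \eqref{lienard} becomes the Duffing--van der Pol equation, whose bifurcations are well known \cite{GH}. Taking $\bar E$ close to zero in \eqref{small}, with $\gamma=4k$, we obtain a stable limit cycle around all three equilibria whenever
\begin{equation}
0<\epsilon<\frac{2k}{5\mu_{1}} .
\end{equation}

\section{Summary}

The results of the three parts are collected below.

$\bullet$ Without back reaction, and under (A1)--(A3), confinement is governed by the number $\Lambda$ of \eqref{defs}. The data with asymptotic barrier at most $b$ have area exactly $\Lambda b^{4}$. Total confinement holds for almost all data if $\Lambda=0$, and for no data otherwise.

$\bullet$ For the Yukawa-type coupling the borderline is the sextic well. The quadratic and quartic potentials of \cite{BG} give total confinement under decaying warping, apart from the exceptional solutions described in Sec.~III~C. These statements belong to the test-field approximation, since the confining profiles are unbounded.

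$\bullet$ With back reaction, an even mass function can be trapped by some double-well kink exactly when $\Ms^{4}/\cosh2\psi$ increases somewhere on $\psi>0$. For the Yukawa-type coupling this gives the optimal bound \eqref{mass}, which corresponds to a limiting mass of about $1.047\,\sqrt3\,h/\kappa$.

$\bullet$ In an unwarped bulk, the first-order shift gives no limit cycle for any potential. The untruncated shift gives none with $\epsilon^{2}K<\pi^{2}$, and this constant is sharp. For polynomial wells of degree at least four, a small positive first-order shift together with decaying warping gives a stable limit cycle. All these statements concern evolution along the extra dimension. Time-dependent fluctuations of the background have not been considered.

\begin{thebibliography}{99}
\bibitem{RSh} V. A. Rubakov and M. E. Shaposhnikov, Phys. Lett. B \textbf{125}, 136 (1983).
\bibitem{RS} L. Randall and R. Sundrum, Phys. Rev. Lett. \textbf{83}, 4690 (1999).
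\bibitem{DFGK} O. DeWolfe, D. Z. Freedman, S. S. Gubser and A. Karch, Phys. Rev. D \textbf{62}, 046008 (2000).
\bibitem{Gremm} M. Gremm, Phys. Lett. B \textbf{478}, 434 (2000).
\bibitem{MVV} W. M\"uck, K. S. Viswanathan and I. V. Volovich, Phys. Rev. D \textbf{62}, 105019 (2000).
\bibitem{Seahra} S. S. Seahra, Phys. Rev. D \textbf{68}, 104027 (2003).
\bibitem{DR} F. Dahia and C. Romero, Phys. Lett. B \textbf{651}, 232 (2007).
\bibitem{Souza} F. E. A. Souza, G. Alencar, L. F. F. Freitas and R. R. Landim, arXiv:1906.11665.
\bibitem{deSouza} F. E. A. de Souza, M. O. Tahim, R. I. de Oliveira J\'unior and I. M. Mac\^edo, arXiv:2609.08697.
\bibitem{BG} P. Bhattacharya and S. Guha, \emph{Confinement and stability of dynamical system in presence of scalar fields and perturbation in the bulk}, arXiv:1412.7832.
\bibitem{TTW} M. Toharia, M. Trodden and E. J. West, Phys. Rev. D \textbf{82}, 025009 (2010).
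\bibitem{Turner} M. S. Turner, Phys. Rev. D \textbf{28}, 1243 (1983).
\bibitem{Masso} E. Mass\'o, F. Rota and G. Zsembinszki, Phys. Rev. D \textbf{72}, 084007 (2005).
\bibitem{Ema} Y. Ema, R. Jinno, K. Mukaida and K. Nakayama, arXiv:1505.04670.
\bibitem{GT} G. W. Gibbons and N. Turok, Phys. Rev. D \textbf{77}, 063516 (2008).
\bibitem{Rendall} A. D. Rendall, Class. Quantum Grav. \textbf{24}, 667 (2007).
\bibitem{Leon} G. Leon, A. Kozak and C. Michea, arXiv:2604.11987.
\bibitem{ALP} C. D. Alecsa, S. C. L\'aszl\'o and T. Pin\c{t}a, Appl. Math. Optim. \textbf{84}, 1687 (2021).
\bibitem{MFO} R. Maulen-Soto, J. Fadili and P. Ochs, arXiv:2407.12518.
\bibitem{Chicone} C. Chicone, arXiv:gr-qc/0110001.
\bibitem{Fiedler} B. Fiedler, A. L\'opez Nieto, R. H. Rand, S. M. Sah, I. Schneider and B. de Wolff, arXiv:1906.06602.
\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{Quantum Mechanics: Non-Relativistic Theory}, 3rd ed. (Pergamon, Oxford, 1977), \S 23.
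\bibitem{AVK} A. A. Andronov, A. A. Vitt and S. E. Khaikin, \emph{Theory of Oscillators} (Pergamon, Oxford, 1966).
\bibitem{GH} J. Guckenheimer and P. Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields} (Springer, New York, 1983), Sec.~7.3.
\end{thebibliography}

\end{document}
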